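\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\id{\operatorname{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\title{Rigidity of Schottky maps beyond local porosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merenkov proved that a Schottky map into a given relative Schottky set is determined by its value and derivative at one point, provided that discs of radius $r$ contain holes of size comparable to $r$. We replace this size by any $\varphi(r)$ with $\varphi(r)/r^2\to\infty$, and show that $r^2$ is not enough. The identity theorem and the stabilization of convergent sequences are proved for holes as small as $\exp(-r^{-\beta})$, $\beta<2$. We also show that the identity theorem is false for general Schottky sets.
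\end{abstract}

\maketitle

\section{Introduction}

A \emph{relative Schottky set} $S$ is what remains of a domain $D\subseteq\C$ after deleting open round discs whose closures are pairwise disjoint and lie in $D$. We call these discs \emph{holes}, and write $c_B$ and $r_B$ for the center and radius of a hole $B$. Their boundaries are the \emph{peripheral circles}. Points of $S$ on no peripheral circle are \emph{buried}.

Let $U\subseteq D$ be open and let $\tilde S$ be a second relative Schottky set. A \emph{Schottky map} $f\colon S\cap U\to\tilde S$ is a local homeomorphism whose derivative
$$
f'(p)=\lim_{z\in S,\ z\to p}\frac{f(z)-f(p)}{z-p}
$$
exists everywhere, does not vanish, and is continuous.

Given a positive function $\varphi$, we call $S$ \emph{$\varphi$-porous near} $p\in S$ if there are $c,r_0>0$ such that, for all $q\in S$ close to $p$ and all $r<r_0$, the disc $B(q,r)$ contains a hole of radius at least $c\varphi(r)$. If this holds near every point, $S$ is \emph{$\varphi$-porous}. The choice $\varphi(r)=r$ gives the \emph{locally porous} sets of \cite{M2}. We call $S$ \emph{faintly porous} if near each of its points it is $\exp(-r^{-\beta})$-porous for some $0<\beta<2$. Such sets may have positive area. The size of the holes accumulating at a single point is measured by
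$$
\ell_n(p)=\limsup_{c_B\to p}\frac{r_B}{|c_B-p|^n}.
$$

The main theorem of Merenkov's paper \cite[Theorem~4.1]{M2} says that if $S$ is locally porous and $S\cap U$ is connected, then the identity is the only Schottky map $f\colon S\cap U\to S$ with $f(p)=p$ and $f'(p)=1$. From it he derived an identity theorem \cite[Corollary~4.2]{M2} and a stabilization theorem for convergent sequences \cite[Theorem~5.2]{M2}. These results underlie rigidity theorems for carpets in \cite{BLM,BM} and in the recent papers \cite{M3,MS,WW}. They are used there with local porosity, and we know of no version with a weaker hypothesis.

Our main result, Theorem~\ref{T:Main}, assumes only faint porosity. It says that a map $f\ne\id$ as above has the form
$$
f(z)=z+a(z-p)^n+o(|z-p|^n),\qquad\text{where}\quad 0<\ell_n(p)\le|a|/2
$$
and $n\ge2$ is an integer. Thus the order of contact is finite and is dictated by the set. In particular, Merenkov's theorem holds for $\varphi$-porous sets whenever $\varphi(r)/r^2\to\infty$ as $r\to0$ (Corollary~\ref{C:Jet}). It fails for $\varphi(r)=r^2$ (Theorem~\ref{T:Sharp}).

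The identity theorem holds for all faintly porous sets (Corollary~\ref{C:Id}). So does the stabilization theorem, and we also remove its assumption that $S$ has a non-trivial local self-map with a fixed point (Theorem~\ref{T:Stab}). On the other hand, a Schottky self-map of a general Schottky set can be the identity on an open subset without being the identity (Theorem~\ref{T:Fail}). We do not know whether the range $\beta<2$ is optimal.

The proof in \cite{M2} rests on the observation that a small translation cannot move a large disc off itself. We start from the same observation, but the weak tangents used there may now have no holes at all. Instead we show that $u=f-\id$ satisfies $|\bar\partial u|\le C|u|$ outside the holes that $f$ leaves invariant, and then we bound the number of these holes.

\section{Relative Schottky sets and their holes}\label{S:Prelim}

Adding $\C\setminus D$ to $S$, and doing the same for $\tilde S$, does not affect Schottky maps. We therefore assume $D=\C$; porosity will be needed only at points of $S\cap U$. (The half-plane holes that \cite{M2} also admits change nothing in our local arguments.)

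We use the following facts from \cite[Lemma~2.1 and Section~3]{M2}, none of which requires porosity. If $p\in S$, any $z,z'\in S\cap B(p,r)$ are joined in $S\cap B(p,2r)$ by a curve of length at most $\pi|z-z'|$. Schottky maps are locally bi-Lipschitz and preserve buried points. Their compositions and local inverses are Schottky maps. The increment of a Schottky map along a rectifiable curve is the integral of its derivative.

Only finitely many holes of radius at least $\delta>0$ meet a bounded set. Hence the holes meeting a small disc about a buried point $p$ are small. If we replace each arc in which $\partial B(p,r)$ crosses a hole by the shorter peripheral arc with the same ends, we obtain arbitrarily small Jordan curves in $S$ around $p$.

A connected set that misses $S$ lies in one hole. So every circle centered on $S$ meets $S$, and the outer normal at a point $z$ of a peripheral circle contains other points of $S$ arbitrarily close to $z$. By Baire's theorem, buried points are dense in $S$. An injective Schottky map sends each peripheral circle in its domain onto a peripheral circle, because a continuum has no non-trivial partition into countably many closed sets. Its derivative takes outer normals to outer normals, so it preserves the orientation of these circles.

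If $p$ lies on a peripheral circle $\partial B$, we may \emph{double} $S$ by adding its reflection in $\partial B$, as in the proof of \cite[Theorem~5.2]{M2}. The point $p$ is buried in the double, and faint porosity near $p$ persists. A Schottky self-map fixing $p$ extends by reflection to a Schottky self-map of the double near $p$.

\begin{lemma}\label{L:Two}
There is an absolute constant $K$ such that for each $q\in S$ there are arbitrarily small $\tau>0$ for which at most one hole of radius greater than $K\tau$ meets $B(q,\tau)$.
\end{lemma}

\begin{proof}
Three disjoint open unit discs have no common boundary point. By compactness and scaling, there is $K$ such that three disjoint discs of radius greater than $K\tau$ never all meet $B(q,2\tau)$. If the lemma failed, every small $\tau$ would give two holes, and those for $\tau$ and $2\tau$ would be the same. Then $q$ would lie in the closures of two holes.
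\end{proof}

\section{Cauchy estimates for Schottky maps}

In this section we show that $f'$ is Lipschitz. For quasisymmetric maps of sets of measure zero this is in \cite[Theorem~1.4]{M1}. The method, comparison with M\"obius maps through the fixed point index, comes from \cite{HS,M1}. We use the Circle Index Lemma of \cite{HS}: if $h$ is an orientation preserving homeomorphism between two round circles and has no fixed point, then $h(z)-z$ has non-negative winding number about $0$.

\begin{lemma}\label{L:Arg}
Let $W$ be a bounded domain whose boundary consists of finitely many disjoint Jordan curves in $S$. Let $g_1,g_2$ be Lipschitz and complex differentiable on $S\cap\overline W$. Suppose that both map the boundary of each hole in $W$ homeomorphically onto a round circle, preserving orientation. Put $g=g_1-g_2$. Then $g(\partial W)$ has non-negative winding number about every $w\notin g(\partial W)$.
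\end{lemma}

\begin{proof}
Extend $g$ to a Lipschitz map of $\C$. The winding number equals $\int_W\sigma(g)J_g$, where $\sigma\ge0$ is a smooth function of integral $1$ supported close to $w$. Almost everywhere on $S\cap W$ the Jacobian is $J_g=|g'|^2$. The integral over a hole $B$ is the $\sigma$-average of the winding numbers of $g(\partial B)$ about points $w'$. These are non-negative by the Circle Index Lemma for $(g_1-w')\circ g_2^{-1}$.
\end{proof}

For the rest of this section, $f\colon S\cap U\to\tilde S$ is an injective Schottky map, and $\gamma\subseteq S$ is a Jordan curve whose interior $W$ satisfies $\overline W\subseteq U$.

\begin{lemma}\label{L:Max}
For a buried point $q\in W$ let
$$
k_q(z)=\frac{f'(q)}{f(z)-f(q)}-\frac1{z-q},\qquad m_q=\max_\gamma|k_q|.
$$
Then $|k_q|\le m_q$ on $S\cap W\setminus\{q\}$.
\end{lemma}

\begin{proof}
Write $k=k_q$ and $\zeta(z)=1/(z-q)$, so that $k=o(|\zeta|)$ at $q$. Suppose that $|k(z_1)|>m_q$ at a buried point $z_1\in W$, and set
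$$
F_t(z)=k(z)-k(z_1)+t(\zeta(z)-\zeta(z_1)).
$$
For small $t\ne0$, the winding number of $F_t$ about $0$ is $0$ on $\gamma$, and it is $-1$ on sufficiently small Jordan curves in $S$ around $q$.

The function $t(z)=-(k(z)-k(z_1))/(\zeta(z)-\zeta(z_1))$ tends to $0$ at $q$. Suppose that it does not vanish identically near $q$. Following short rectifiable curves to $q$, we find points $z_2$ arbitrarily close to $q$ with $t(z_2)\ne0$ and $t'(z_2)\ne0$. By continuity we may take $z_2$ buried. For $t=t(z_2)$ the function $F_t$ has a simple zero at $z_2$, so it has winding number $1$ on a small Jordan curve in $S$ around $z_2$. This persists for nearby $t$. Choose such a $t\ne 0$ with $F_t'(z_1)\ne0$. Then $F_t$ also has winding number $1$ on a small curve around $z_1$. On the boundary of the domain between $\gamma$ and the three small curves, the total winding number is $0+1-1-1<0$. This contradicts Lemma~\ref{L:Arg} for $g_1=f'(q)/(f-f(q))$ and $g_2=(1-t)\zeta$.

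Thus $k=k(z_1)$ near $q$. This holds for every buried $z_1$ with $|k(z_1)|>m_q$. Hence $k$ extends continuously to $q$, and $k(q)$ is its only value of modulus greater than $m_q$. This is impossible along a path in $S\cap\overline W$ from $q$ to $\gamma$. The bound therefore holds at buried points, and by density everywhere.
\end{proof}

\begin{corollary}\label{C:Cauchy}
The derivative $f'$ is locally Lipschitz on $S\cap W$. If $|f-\id|\le\epsilon\le d/100$ on $S\cap\overline W$, then for all $q,z\in S\cap W$ at distance greater than $d$ from $\gamma$,
$$
|f'(q)-1|\le18\epsilon/d,\qquad |f'(q)-f'(z)|\le44\epsilon d^{-2}|f(q)-f(z)|.
$$
\end{corollary}

\begin{proof}
It suffices to consider buried $q$ and $z$. Adding $k_q(z)$ and $k_z(q)$ gives
$$
|f'(q)-f'(z)|\le(m_q+m_z)|f(q)-f(z)|.
$$
As $m_q$ is locally bounded, the first claim follows.

For the second, put $\lambda=f'(q)$. If $|w-q|\ge d/2$, then $k_q(w)$ differs from $(\lambda-1)/(w-q)$ by at most $3|\lambda|\epsilon/|w-q|^2$. Lemma~\ref{L:Max}, at a point $w\in S$ with $|w-q|=d/2$, gives
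$$
\frac{2|\lambda-1|}d-\frac{12|\lambda|\epsilon}{d^2}\le m_q\le\frac{|\lambda-1|}d+\frac{3|\lambda|\epsilon}{d^2}.
$$
So $|\lambda-1|\le15|\lambda|\epsilon/d$. It follows that $|\lambda|\le6/5$, $|\lambda-1|\le18\epsilon/d$, and $m_q\le22\epsilon/d^2$.
\end{proof}

\section{Invariant peripheral circles}\label{S:Inv}

Throughout this section $p\in S$ and $V=B(p,R)$. We consider an injective Lipschitz Schottky map $f$ into $S$, whose domain contains $S\cap\overline V$ and the boundaries of all holes meeting $V$. We put $u=f-\id$ and assume that
\begin{equation}\label{E:Set}
|u|\le1/10,\qquad |u'|\le1/100,\qquad u'\text{ is $L$-Lipschitz}.
\end{equation}
A hole $B$ meeting $V$ is \emph{invariant} if $f(\partial B)=\partial B$, and \emph{displaced} otherwise. In the first case $|u|\le2r_B$ on $\partial B$. In the second, the point $z_B\in\partial B$ farthest from the image circle satisfies
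\begin{equation}\label{E:Move}
|u(z_B)|>2r_B.
\end{equation}
For an invariant hole let $z_B\in\partial B$ be arbitrary.

We extend $u$ to each of these holes. On $\partial B$ write
$$
u(z)=u(z_B)+u'(z_B)(z-z_B)+e(z).
$$
Then $|e'|\le M=\min\{2Lr_B,1/50\}$ and $|e|\le\pi r_BM$. Set $e(c_B+t(z-c_B))=te(z)$ for $0\le t\le1$, and define $u$ in $B$ by the displayed formula. In $B$ we have $|De|\le5M$ and $|u-u(z_B)|\le r_B/10$. The extended function is Lipschitz on $V$, and
\begin{equation}\label{E:Low}
|u|\ge r_B\quad\text{on the closure of each displaced hole }B.
\end{equation}

Let $\Omega$ be $V$ minus the invariant holes. We have $\bar\partial u=0$ almost everywhere on $S$, and $|\bar\partial u|\le10Lr_B$ in $B$. Therefore
\begin{equation}\label{E:Dbar}
|\bar\partial u|\le10L|u|\quad\text{almost everywhere on }\Omega.
\end{equation}
We shall use the Carleman--Bers--Vekua \emph{similarity principle} \cite{V}: a Lipschitz function satisfying $|\bar\partial u|\le C|u|$ almost everywhere in a disc has the form $e^wh$, with $w$ continuous and $h$ holomorphic.

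Let $Z=\{z\in\Omega:u(z)=0\}$, which is the set of fixed points of $f$ in $V$. Put
$$
O=\Omega\setminus Z,\qquad \psi=\log(1/|u|)\ge1\quad\text{on }O.
$$
Only finitely many invariant circles meet $\{|u|\ge\delta\}$. Thus $O$ is a bordered surface, possibly disconnected, whose border consists of arcs of invariant circles. Let $\nu$ be the measure on this border that is given on each circle $c_B+r_Be^{i\theta}$ by $d\theta$. Integrals with no measure indicated are taken over $O$ with respect to area.

The next lemma is a logarithmic Caccioppoli inequality, of the kind used to study zero sets of mappings in \cite{VM}. Here the invariant circles contribute a term of favorable sign.

\begin{lemma}\label{L:Cacc}
Let $\eta\colon O\to[0,1]$ be locally Lipschitz and vanish outside a compact subset of $V$. Then
\begin{equation}\label{E:Flux}
\int\eta^2\,d\nu\le C(L)\int|\nabla\eta|(1+|\nabla\psi|).
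\end{equation}
If $g(T)=T^{-s}(1+\epsilon T)^{-1}$ with $0<s\le1$ and $\epsilon\ge0$, then
\begin{equation}\label{E:Cacc}
\int\eta^2g(\psi)\,d\nu+\int\eta^2\frac{g(\psi)}{\psi}|\nabla\psi|^2\le C(L,s)\int(\eta^2+|\nabla\eta|^2)\psi g(\psi).
\end{equation}
\end{lemma}

\begin{proof}
On an invariant circle write $f=c_B+r_Be^{i\tilde\theta(\theta)}$. Then
$$
u=2ir_B\sin\frac{\tilde\theta-\theta}2\,e^{i(\tilde\theta+\theta)/2},
$$
so $d\arg u=(d\tilde\theta+d\theta)/2\ge d\theta/2$ where $u\ne0$. Let $G\ge0$ be Lipschitz with compact support in $O$. The border of $O$ runs clockwise around the holes, so Stokes' theorem gives
$$
\int_O dG\wedge d\arg u\le-\frac12\int G\,d\nu.
$$
By \eqref{E:Dbar}, the form $d\arg u$ differs from $\psi_y\,dx-\psi_x\,dy$ by a form bounded in terms of $L$. Hence
$$
\frac12\int G\,d\nu\le\int\nabla G\cdot\nabla\psi+C\int|\nabla G|.
$$
Take $G=\eta^2b(\psi)$, where $b\ge0$ is Lipschitz, non-increasing, and zero for large arguments. Since $C|\nabla\psi|\le(|\nabla\psi|^2+C^2)/2$, we get, with $b$ and $b'$ evaluated at $\psi$,
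$$
\int\eta^2b\,d\nu+\int\eta^2|b'||\nabla\psi|^2\le C\int\eta|\nabla\eta|\,b\,(1+|\nabla\psi|)+C\int\eta^2|b'|.
$$
The choice $b(T)=\min\{1,(2-T/N)^+\}$ gives \eqref{E:Flux} as $N\to\infty$.

For \eqref{E:Cacc} take $b=(g-g(N))^+$. For $T<N$ we have $b\le g$ and $sg/T\le|b'|\le2g/T$. On $\{\psi<N\}$, where all integrals are finite, use
$$
C\eta|\nabla\eta|\,g\,|\nabla\psi|\le\frac s2\,\eta^2\frac g\psi|\nabla\psi|^2+C'|\nabla\eta|^2\psi g
$$
and absorb the first term on the right. Then let $N\to\infty$.
\end{proof}

The measure $\nu$ ignores the fixed points on an invariant circle. We show next that, if it is finite, it nevertheless counts these circles.

\begin{lemma}\label{L:Count}
Suppose that $2R'\le R$ and $\nu(B(p,2R'))<\infty$. Then either $f=\id$ on $S\cap B(p,R')$, or the number of invariant circles contained in $B(p,R')$ is at most $\nu(B(p,2R'))/(2\pi)$.
\end{lemma}

\begin{proof}
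Call a point of $Z$ \emph{inner} if it is interior to $Z$ relative to $\Omega$. Let $q\in Z\cap B(p,2R')$ be a point that is not inner. Put $C_t=\partial B(q,t)$ and $E=\{t:C_t\cap Z\ne\emptyset\}$. We claim that
\begin{equation}\label{E:Dens}
\liminf_{\tau\to0}|E\cap(0,\tau)|/\tau=0.
\end{equation}

First, every small $C_t$ meets $O$. Otherwise the indicator function of $B(q,t)$ is locally constant on $O$, and \eqref{E:Flux} gives $\nu(B(q,t))=0$. Then $O\cap B(q,t)$ has no border, so it is open in $\C$ and $u$ vanishes on its boundary. The function equal to $u$ on this set and to $0$ elsewhere is Lipschitz, has compact support, and satisfies the inequality \eqref{E:Dbar} in $\C$. By the similarity principle it is zero. Thus $q$ is inner, a contradiction.

Next, \eqref{E:Cacc} with $s=1$ and $\epsilon=0$ shows that $|\nabla\log\psi|^2$ is integrable over the part of $O$ near $q$. So for almost every small $t$ the function $\psi$ is bounded on each component of $C_t\cap O$, and these components are closed. We also discard the countably many $t$ for which $C_t$ is tangent to a peripheral circle. For the remaining $t\in E$, a component of $C_t\cap O$ is a closed arc, and at each of its ends $C_t$ enters an invariant hole. These two holes are different, since otherwise $C_t$ would be the union of the arc and a subset of that hole, and would miss $Z$.

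Now take a small $\tau$ as in Lemma~\ref{L:Two}. For almost every $t\in E\cap(0,\tau)$, the circle $C_t$ meets the border of $O$ on a circle of radius at most $K\tau$. The part of the border in $B(q,\tau)$ that lies on such circles therefore has length at least $|E\cap(0,\tau)|$. Hence
$$
|E\cap(0,\tau)|\le K\tau\,\nu(B(q,\tau)).
$$
Since $\nu$ is finite near $q$ and has no atoms, \eqref{E:Dens} follows.

Suppose that some point of $S\cap B(p,R')$ is inner. Join it to any other point of this set by a path in $S\cap B(p,2R')$. A first non-inner point on the path would belong to $Z$, and its set $E$ would contain an interval $(0,\tau)$, contrary to \eqref{E:Dens}. So $f=\id$ on $S\cap B(p,R')$.

If no point of $S\cap B(p,R')$ is inner, then $Z$ has length zero on each invariant circle in $B(p,R')$, because a density point would violate \eqref{E:Dens}. Each of these circles then has $\nu$-measure $2\pi$.
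\end{proof}

Porosity enters in the following lemma. It makes $\psi$ behave like a solution of $-\Delta\psi\ge\psi^{2/\beta}$, and the last step adapts the test function method for such superlinear inequalities \cite{MP}.

\begin{lemma}\label{L:Por}
Let $1\le\beta<2$. Suppose that for all $q\in S\cap V$ and $r<r_0$, the disc $B(q,r)$ contains a hole of radius at least $\exp(-r^{-\beta})$. Then $\nu(B(p,R/4))\le C$, where $C$ depends only on $R,L,\beta,r_0$.
\end{lemma}

\begin{proof}
All constants below depend only on these data. Put $\alpha=2/\beta>1$ and $s=(\alpha-1)/2$, and let $g$ be as in Lemma~\ref{L:Cacc} with $\epsilon>0$. Choose a smooth $\eta$ with $0\le\eta\le1$, equal to $1$ on $B(p,R/2)$ and supported in $B(p,3R/4)$. Replacing it by a high power, we arrange that
\begin{equation}\label{E:Eta}
\eta^2+|\nabla\eta|^2\le C\eta^{2/\alpha}.
\end{equation}
Let $T\ge T_1$ and $\rho=(T/4)^{-1/\beta}$. Here $T_1$ is so large that always $e^{-T}<\rho<\min\{r_0,R/100,1/3\}$. Fix a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $[1,2]$ and supported in $[1/2,4]$. Set $v=\eta\chi(\psi/T)$ on $O$, and $v=0$ elsewhere.

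Take a maximal $\rho$-separated set $\{q_j\}$ in $S\cap B(p,4R/5)$. Choose holes $B_j\subseteq B(q_j,\rho)$ with centers $a_j$ and radii $r_j\ge e^{-T/4}$. The discs $\Delta_j=B(a_j,3\rho)$ lie in $V$ and have bounded overlap. By \eqref{E:Low}, every point of $O$ with $\psi\ge T$ is within $\rho$ of $S$, so these discs cover $\{\psi\ge T,\ \eta>0\}$. Moreover $v=0$ in $B_j$. This holds by definition if $B_j$ is invariant, and because $\psi\le T/4$ there if it is displaced.

Use polar coordinates $(t,\vartheta)$ about $a_j$. Along a ray, $v$ is piecewise Lipschitz, and it jumps upward only at \emph{exit points}, where the ray leaves an invariant hole. Integrate from the last such jump, or from $\partial B_j$ if there is none. By the Cauchy--Schwarz inequality, on almost every ray we have, within $\Delta_j$,
$$
v^2\le2\log\frac{3\rho}{r_j}\int_{r_j}^{3\rho}|\nabla v|^2\,t\,dt+2\sum_{\text{exit points }z\in\Delta_j}v(z)^2.
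$$
Here $\nabla v$ is taken to be $0$ off $O$. At an exit point $z=c_B+r_Be^{i\theta}$,
$$
0\le\frac{d\vartheta}{d\theta}=\operatorname{Re}\frac{z-c_B}{z-a_j}=\frac12+\frac{r_B^2-|a_j-c_B|^2}{2|z-a_j|^2}\le1,
$$
because $a_j$ is either the center of $B$ or outside $B$. So the integral of the sum with respect to $\vartheta$ is at most $\int_{\Delta_j}v^2\,d\nu$. We obtain
$$
\int_{\Delta_j}v^2\le C\rho^2\Big(T\int_{\Delta_j}|\nabla v|^2+\int_{\Delta_j}v^2\,d\nu\Big).
$$
Sum over $j$ and write $A_T=\{T/2\le\psi\le4T\}$. Since $\rho^{-2}=(T/4)^\alpha$,
$$
T^\alpha\int_{\{T\le\psi\le2T\}}\eta^2\le C\int_{A_T}\Big(\psi|\nabla\eta|^2+\eta^2\frac{|\nabla\psi|^2}\psi\Big)+C\int_{A_T}\eta^2\,d\nu.
$$

Multiply by $g(T)$, which is comparable to $g(\psi)$ on $A_T$ uniformly in $\epsilon$, and sum over $T=2^kT_1$, $k\ge0$. The set $\{\psi\le T_1\}$ contributes a constant. By \eqref{E:Cacc} and \eqref{E:Eta},
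$$
\int\eta^2\psi^\alpha g(\psi)\le C+C\int\eta^{2/\alpha}\psi g(\psi).
$$
The right side is finite because $\psi g(\psi)\le1/\epsilon$. Young's inequality gives $C\eta^{2/\alpha}\psi\le\frac12\eta^2\psi^\alpha+C'$. As $g(\psi)\le1$, both integrals are bounded independently of $\epsilon$, and so is the left side of \eqref{E:Cacc}. Letting $\epsilon\to0$ and using $\alpha-s=1+s$, we get
$$
\int\eta^2\psi^{1+s}\le C,\qquad\int\eta^2\psi^{-1-s}|\nabla\psi|^2\le C.
$$
Hence $\int_{O\cap B(p,R/2)}|\nabla\psi|\le C$ by the Cauchy--Schwarz inequality. Finally, apply \eqref{E:Flux} with a cutoff supported in $B(p,R/2)$ and equal to $1$ on $B(p,R/4)$.
\end{proof}

\section{Local uniqueness on faintly porous sets}

We can now prove the main result.

\begin{theorem}\label{T:Main}
Let $S$ be a faintly porous relative Schottky set, let $S\cap U$ be connected, and let $f\colon S\cap U\to S$ be a Schottky map with $f(p)=p$ and $f'(p)=1$. If $f\ne\id$, then there are an integer $n\ge2$ and $a\ne0$ such that
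\begin{equation}\label{E:Exp}
f(z)=z+a(z-p)^n+o(|z-p|^n)\quad\text{as }z\to p,
\end{equation}
and
\begin{equation}\label{E:Ell}
0<\ell_n(p)\le|a|/2.
\end{equation}
\end{theorem}

\begin{proof}
We first show that either $f=\id$ near $p$ or \eqref{E:Exp} holds. After doubling we may assume that $p$ is buried. By Corollary~\ref{C:Cauchy}, the assumptions of Section~\ref{S:Inv} hold for small $R$. So do those of Lemma~\ref{L:Por}, since the constant $c$ in the definition of porosity can be absorbed by increasing $\beta$. Thus $\nu$ is finite near $p$.

If $f$ is not the identity near $p$, Lemma~\ref{L:Count} shows that there are only finitely many invariant holes near $p$. As $p$ is buried, some disc about $p$ meets none of them. In this disc \eqref{E:Dbar} gives $u=e^wh$, with $w$ continuous and $h\not\equiv0$ holomorphic. This proves \eqref{E:Exp}, with $n\ge2$ because $u(p)=u'(p)=0$.

Consider now the relatively open set of points near which $f=\id$. At a limit point $q\in S\cap U$ of this set we have $f(q)=q$ and $f'(q)=1$, and no expansion \eqref{E:Exp} is possible. By the dichotomy just proved, the set is relatively closed. Since $f\neq\id$, it is empty, and \eqref{E:Exp} holds at $p$.

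The holes with centers near $p$ are displaced, so \eqref{E:Move} gives $2r_B\le(|a|+o(1))|z_B-p|^n$. In particular $|z_B-p|/|c_B-p|\to1$, and $\ell_n(p)\le|a|/2$.

For the lower bound we follow the orbit of one hole, using the classical Leau--Fatou variable $\zeta(z)=-1/((n-1)a(z-p)^{n-1})$. By \eqref{E:Exp}, $|\zeta(f(z))-\zeta(z)-1|\le1/10$ near $p$. Take a hole $B_0$ of the original set very close to $p$, and a point $z_0\in\partial B_0$. Replacing $f$ by its local inverse changes the sign of $a$, so we may assume that $\operatorname{Re}\zeta(z_0)\ge0$. By induction, the iterates $z_k=f^k(z_0)$ are defined and satisfy
$$
|\zeta(z_k)-\zeta(z_0)-k|\le k/10,\qquad |\zeta(z_k)|\ge(|\zeta(z_0)|+k)/2.
$$
Thus $z_k\to p$, and $|u(z_k)|=O(k^{-n/(n-1)})$ is summable.

The point $z_k$ lies on the peripheral circle $f^k(\partial B_0)$, whose radius $r_k$ is at most $|u(z_k)|$ by \eqref{E:Low}. Since $f'$ is Lipschitz,
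\begin{align*}
r_{k+1}&=|f'(z_k)|\,r_k\,\big(1+O(r_k)\big),\\
u(z_{k+1})&=f(z_{k+1})-f(z_k)=f'(z_k)u(z_k)\big(1+O(|u(z_k)|)\big).
\end{align*}
The errors are summable, so $r_k/|u(z_k)|$ has a positive limit. Together with \eqref{E:Exp} this gives $\ell_n(p)>0$.
\end{proof}

\begin{corollary}\label{C:Jet}
Let $S$ be faintly porous with $\ell_2(p)=\infty$. This holds at every $p$ if $S$ is $\varphi$-porous and $\varphi(r)/r^2\to\infty$ as $r\to0$. Let $S\cap U$ be connected. If Schottky maps $f,g\colon S\cap U\to\tilde S$ satisfy $f(p)=g(p)$ and $f'(p)=g'(p)$, then $f=g$.
\end{corollary}

\begin{corollary}\label{C:Id}
Let $S$ be faintly porous, let $S\cap U$ be connected, and let $f,g\colon S\cap U\to\tilde S$ be Schottky maps. Suppose that $\{f=g\}$ accumulates at a point $p\in S\cap U$, or that $f(z)-g(z)=O(|z-p|^N)$ at $p$ for every $N$. Then $f=g$.
\end{corollary}

\begin{proof}[Proof of both corollaries]
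On a connected relative neighborhood of $p$, the Schottky map $h=g^{-1}\circ f$ satisfies $h(p)=p$ and $h'(p)=1$. The hypothesis of Corollary~\ref{C:Jet} excludes \eqref{E:Ell}, and that of Corollary~\ref{C:Id} excludes \eqref{E:Exp}. So $f=g$ near $p$. The same argument applies at every accumulation point of $\{f=g\}$. These points therefore form a non-empty open and closed subset of $S\cap U$.
\end{proof}

\begin{corollary}
If $S$ is faintly porous, the germs at $p$ of Schottky self-maps with $f(p)=p$ and $f'(p)=1$ form a group isomorphic to $\{0\}$, $\Z$, or $\Z^2$.
\end{corollary}

\begin{proof}
At most one $n$ satisfies $0<\ell_n(p)<\infty$, so all non-trivial germs have the same $n$. The coefficient $a$ then defines an injective homomorphism into $(\C,+)$. Its image is discrete by \eqref{E:Ell}.
\end{proof}

\begin{remark}
Let $S$ be arbitrary and let $f$ be a Schottky self-map with $f(p)=p$ and $f'(p)=1$. If no non-degenerate continuum of fixed points contains $p$, then \eqref{E:Exp} still holds, and so does \eqref{E:Ell} if holes accumulate at $p$.
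\end{remark}

Indeed, this hypothesis survives doubling and gives a compact, relatively open subset of $Z$ containing $p$. Choose a cutoff $\eta$ equal to $1$ near this subset and to $0$ near the rest of $Z$. Then \eqref{E:Flux} shows that $\nu$ is finite near $p$, which replaces Lemma~\ref{L:Por} in the proof above.

\section{Applications and examples}

The next result strengthens \cite[Theorem~5.2]{M2}. That theorem assumes both local porosity and the existence of a Schottky self-map with a fixed point of multiplier different from $1$.

\begin{theorem}\label{T:Stab}
Let $S$ be faintly porous and let $S\cap U$ be connected. If injective Schottky maps $h_k\colon S\cap U\to\tilde S$ converge locally uniformly to an injective map $h$, then $h_k=h$ for all large $k$.
\end{theorem}

\begin{proof}
Choose a buried point $p$ and a disc $V'$ about $p$ with closure in $U$. There is $\delta>0$ such that, for large $k$, the set $h_k(S\cap\partial V')$ misses $B(h(p),2\delta)$. Then $h_k(S\cap V')$ meets $\tilde S\cap B(h(p),2\delta)$ in a relatively open and closed set containing $h_k(p)$. By the connecting curves of Section~\ref{S:Prelim}, it contains $\tilde S\cap B(h(p),\delta)$ for large $k$. Hence the maps $f_k=h_{k+1}^{-1}\circ h_k$ are defined on a fixed neighborhood of $p$ in $S$ and take values in $S\cap V'$. They converge uniformly to the identity, since $h$ is injective on the compact set $S\cap\overline{V'}$.

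By Corollary~\ref{C:Cauchy}, for large $k$ they satisfy the assumptions of Section~\ref{S:Inv} with $R$ and $L$ independent of $k$. By Lemmas~\ref{L:Count} and~\ref{L:Por}, either $f_k=\id$ near $p$, or $f_k$ has at most $C$ invariant circles in $B(p,R/8)$, with $C$ independent of $k$. This disc contains infinitely many peripheral circles, and by \eqref{E:Move} each of them is invariant for all large $k$. So eventually $f_k=\id$ near $p$, and $h_k=h_{k+1}$ by Corollary~\ref{C:Id}.
\end{proof}

We finish with two examples. The first shows that the exponent in Corollary~\ref{C:Jet} is sharp.

\begin{theorem}\label{T:Sharp}
There is an $r^2$-porous Schottky set $S\ni0$ of measure zero on which $f(z)=z/(1+z)$ is a Schottky self-map near $0$.
\end{theorem}

\begin{proof}
At stage $k=0,1,\dots$, consider the closed squares of the grid $100^{-k}\Z^2$ that miss the closures of all earlier holes. Remove from each the concentric disc of radius $100^{-k}/4$. The resulting Schottky set $P$ is invariant under $z\mapsto z+1$, and $0$ is a buried point.

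Holes of stages at most $k$ are at least $100^{-k}/4$ apart. So for $q\in P$ the disc $B(q,100^{-k}/10)$ meets the closure of at most one of them, and half of this disc meets none. That half contains a square of stage $k+1$. Thus $B(q,t)$ contains a hole of radius at least $ct$ for all $q\in P$ and $t\le1$. In particular, $P$ has measure zero.

Let $S=\{0\}\cup\{1/z:z\in P\setminus\{0\}\}$. It is preserved by $f$ near $0$ and is locally porous away from $0$. Given $q\in S$ near $0$ and small $r$, choose $q'\in S$ with $|q'-q|\le r/2$ and $|q'|\ge r/4$. Put $t=\min\{r/8,|q'|^2\}\ge r^2/16$. Inversion has bounded distortion on $B(q',t)$, and the image contains a disc about $1/q'$ of radius comparable to $t/|q'|^2\le1$. So $B(q',t)\subseteq B(q,r)$ contains a hole of radius at least $c'r^2$.
\end{proof}

With radii $100^{-3k/2}/4$, the construction of $P$ gives an $r^{3/2}$-porous set of positive area, to which Corollary~\ref{C:Jet} applies.

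The second example shows that porosity cannot be dropped from Theorem~\ref{T:Main} or Corollary~\ref{C:Id}. It combines plumbing with quasiconformal surgery: we build a vector field tangent to all peripheral circles, which is damped by successive rows of almost touching holes.

\begin{theorem}\label{T:Fail}
There are a Schottky set $S$, an open set $U$ with $S\cap U$ connected, and a Schottky map $f\colon S\cap U\to S$, $f\ne\id$, that is the identity on a non-empty relatively open set.
\end{theorem}

\begin{proof}
Write $z=x+iy$. For $j\ge1$ let \emph{row $j$} consist of the discs of radius $10^{-j}$ centered at $(2k+1)10^{-j}+i2^{-j}$, $k\in\Z$. Neighboring discs touch. Let $Q_j$ be the simply connected channel between rows $j$ and $j+1$. Shrink the discs of row $j$ concentrically by a factor $1-\epsilon_j$, with small $\epsilon_j>0$ to be chosen. The shrunken discs are the holes of a Schottky set $S_0$. Put $Q_j'=S_0\cap\{2^{-j-1}\le y\le2^{-j}\}$.

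\emph{Coordinates in the necks.} Normalize two neighbors in row $j$ to have centers $\pm1$. Before shrinking, the functions $\xi_\pm=i\exp(\mp i\pi/z)$ map the cusps above and below $0$, respectively, onto neighborhoods of $0$ in the upper half-plane. After shrinking, define $\xi_\pm$ by the same formulas with $1/z$ replaced by
$$
\lambda(z)=\frac1{2\operatorname{artanh}\delta}\log\frac{z+\delta}{z-\delta},\qquad\delta^2=1-(1-\epsilon_j)^2.
$$
This function has real part $\pm1/2$ on the two circles. Both coordinates continue through the neck between the circles and are real on its sides. They satisfy
$$
\xi_+\xi_-=-\kappa_j,\qquad\kappa_j=\exp(-\pi^2/\operatorname{artanh}\delta),
$$
and $|\xi_\pm|=\kappa_j^{1/2}$ on the middle segment of the neck. As $\epsilon_j\to0$, we have $\kappa_j\to0$ and $1/\lambda(z)\to z$ smoothly away from $0$. Hence, for small $\epsilon_j,\epsilon_{j+1}$, there is a smooth $2$-quasiconformal embedding $H_j\colon Q_j'\to\overline Q_j$ that takes circular boundary arcs to circular boundary arcs, preserves $\xi_\pm$ in the necks, and is $C^1$-close to the identity elsewhere.

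\emph{A closed form.} Map $Q_j$ conformally onto the upper half of the $w$-plane, sending one of its two ends to $\infty$. Let $a_1,\dots,a_m$ be the images of the tangency points of row $j+1$ with $|x|\le3$. Choose a real polynomial $G$ with $G'(a_k)=2\sum_{l\ne k}(a_k-a_l)^{-1}$ for all $k$. Then $e^{G(w)}\prod_k(w-a_k)^{-2}$ has no residues. It has a meromorphic primitive $\tau_j$ that is real on $\R$, has simple poles at the $a_k$, and has no critical points in $\C$. We regard $\tau_j$ as a function on $\overline Q_j$. It does not depend on the $\epsilon$'s.

By Schwarz reflection, at each of these tangency points
$$
\tau_j=-\xi_+^{-1}e^{b_+(\xi_+)},\qquad\tau_{j+1}=\text{const}+\xi_-e^{b_-(\xi_-)},
$$
where $b_\pm$ are holomorphic near $0$ and real on $\R$. Set $\Lambda_1=1$ and $\Lambda_{j+1}=\Lambda_j/\kappa_{j+1}$, and let $\omega=\Lambda_j\,d(\tau_j\circ H_j)$ on $Q_j'$. On the upper and lower halves of a neck in row $j+1$, this form is $\Lambda_{j+1}\,d(\xi_-e^{b_+})$ and $\Lambda_{j+1}\,d(\xi_-e^{b_-})$, respectively. With $\kappa=\kappa_{j+1}$, redefine it for $\kappa^{2/3}\le|\xi_-|\le\kappa^{1/3}$ by
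$$
\omega=\Lambda_{j+1}\,d\big(\xi_-e^{(1-\chi)b_++\chi b_-}\big).
$$
Here $\chi$ is a smooth function of $\log|\xi_-|$ with slope $O(1/|\log\kappa|)$, equal to $0$ near the left end of the interval and to $1$ near the right end. In the coordinate $\log\xi_-$, the gradient of the exponent tends to $0$ with $\kappa$.

So for small $\epsilon$'s we obtain a smooth closed form $\omega$ on
$$
\Sigma=S_0\cap\{|x|<2,\ 0<y<1/2\}.
$$
It is real along the peripheral circles, and locally it is the differential of a $2$-quasiconformal diffeomorphism.

\emph{The flow.} Define a real vector field $X$ on $\Sigma$ by $\omega(X)=1$. It has no zeros, it is tangent to the peripheral circles, and its flow preserves $\omega$. In a neck of row $j+1$ we have $|X|\le C_j/(\Lambda_{j+1}|\xi_-|)$. The denominator is at least $\Lambda_j$ on the upper half and at least $\kappa_{j+1}^{-1/2}$ on the lower half. In $\Sigma\cap Q_j'$ away from the necks, $|X|\le C_j/\Lambda_j$. Therefore
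$$
|X|\le C_j\kappa_j^{1/2}\quad\text{on }\Sigma\cap Q_j',\quad j\ge2,
$$
with constants independent of the $\epsilon$'s. Choose the $\epsilon_j$ so small that $|X|\le e^{-1/y}$ for $y\le1/4$, and set $X=0$ for $y\le0$.

The time-one map $f_0$ is a homeomorphism of $S_0\cap\{|x|<1,\ y<1/8\}$ onto a relatively open subset of $S_0$. It is the identity for $y\le0$, and $|f_0(z)-z|\le e^{-1/(2y)}$ for $y>0$. For large $j$ it moves the points of the circles in row $j$, since they travel less than a full turn.

\emph{Straightening.} Every Beltrami coefficient on a Schottky set is realized there by a quasiconformal homeomorphism of $\C$ that maps the set onto a Schottky set; see \cite[Lemma~7.2]{BKM} and \cite[Section~4]{M1}. Let $\Phi$ be such a map for the coefficient that equals that of $\omega$ on $\Sigma$ and $0$ on $S_0\setminus\Sigma$. Put $S=\Phi(S_0)$, $f=\Phi\circ f_0\circ\Phi^{-1}$, and $\Gamma=\Phi(\R)$.

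On and below $\Gamma$ we have $f=\id$. Above $\Gamma$ the map $f$ is conformal in the interior of $S$, because $f_0$ preserves $\omega$. It extends conformally across the peripheral circles by reflection.

It remains to examine $f$ at $\Gamma$. Let $z=\Phi(z_0)$, where $z_0$ approaches a point of $(-1,1)$ and has height $y>0$. The maps $\Phi^{\pm1}$ are locally H\"older, so $\operatorname{dist}(z,\Gamma)\ge cy^M$ for some $M$, while $|f(z)-z|\le Ce^{-c/y}$. Hence $f'$ exists and equals $1$ on $\Gamma$. Now push the circle $\partial B(z_0,y/2)$ off the holes it crosses, whose radii are $o(y)$, and apply $\Phi$. This gives a Jordan curve in $S$ above $\Gamma$ that surrounds $z$ at distance at least $cy^M$. On and inside it, $|f-\id|\le Ce^{-c/y}$. By Corollary~\ref{C:Cauchy}, $f'(z)\to1$ as $y\to0$.

Thus $f$ is a Schottky map. Its restriction to the component of its domain containing $\Phi(0)$, which is relatively open in $S$, has the required properties.
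\end{proof}

This last set has interior points. We do not know whether the identity theorem holds for all relative Schottky sets of measure zero.

\end{document}
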